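# On the extent of the parity obstruction for multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be an arithmetic function bounded by $\tau_\kappa$, of which we know only that it has small sums over the multiples of most integers $d\leqslant x^{1-1/u}$. We estimate its correlation with any divisor-bounded multiplicative function whose prime values have a limit law, and we determine the exact power of $u$ that is saved. The worst case occurs when $\nu$ is itself multiplicative, with mean value $0,-1,-2,\dots$ at large primes. This gives a counterpart of Bombieri's asymptotic sieve for general sets of primes and for every dimension $\kappa\geqslant1$. For instance, at full level of distribution, the sieve does detect the parity of the number of prime factors from a set of primes of density $\delta>0$, unless $\delta=\frac12$ or $\delta=1$.

**Keywords:** Möbius inversion, parity problem, asymptotic sieve, multiplicative functions, Selberg–Delange method.

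**2020 Mathematics Subject Classification:** primary 11N35, 11N37; secondary 11N25, 11N36.

## 1. Introduction and statements

Write $P^-(n)$ and $P^+(n)$ for the least and greatest prime factors of $n$, with $P^-(1):=\infty$ and $P^+(1):=1$. The symbols $\mu$ and $\omega$ have their usual meaning, $\tau_\kappa(n)$ is the $n$th coefficient of $\zeta(s)^\kappa$, and $\tau:=\tau_2$. For a set $\mathcal P$ of primes, $\Omega_{\mathcal P}(n)$ counts the prime factors of $n$ in $\mathcal P$ with multiplicity. We set $u:=(\log x)/\log y$ and $\log_2:=\log\log$.

Extending work of Alladi and Johnson [2], Tenenbaum [15] showed that
$$\sum_{P^-(n)\in\mathcal P}\frac{\mu(n)\omega(n)}n=0$$
whenever $\mathcal P$ has a natural density, whatever its value. Such results originate in Alladi's duality [1], in which Möbius inversion turns a question on large prime factors into one on counting multiples. We address the general problem behind this device. How much does counting multiples reveal about the large prime factors of a sequence, and how does the answer depend on the set of primes under study?

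Selberg's example [12] shows that the parity of the total number of prime factors stays hidden. Bombieri [3] proved that, in dimension one and at level $x^{1-o(1)}$, nothing else about the *sizes* of the prime factors of almost primes is hidden. See [6] for another proof, [4] for the failure of this at any fixed level, and [5] for the theory with bilinear information added. Once primes are distinguished by membership of a set, further obstructions appear, such as Dirichlet characters. We determine the worst possible obstruction for multiplicative statistics.

Given a function $\nu$ on the integers of $[1,x]$, put
$$r_\nu(d):=\max_I\Big|\sum_{m\in I}\nu(dm)\Big|,$$
where $I$ runs over the subintervals of $[1,x/d]$. For $\kappa\geqslant1$, let $\mathcal N_\kappa(x,y;B)$ be the class of complex functions $\nu$ such that
$$|\nu|\leqslant\tau_\kappa,\qquad \sum_{d\leqslant x/y}r_\nu(d)\leqslant\frac{x}{(\log x)^B}.$$
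Neither multiplicativity nor any bilinear estimate is assumed.

Let $f$ be multiplicative, with $|f|\leqslant\tau_A$ for some $A$. We say that $f$ *has law* $\xi$ if the values $f(p)$, $p\leqslant t$, converge in distribution as $t\to\infty$ to the complex random variable $\xi$. We then define
$$\vartheta:=\max\Big\{\Re\,\mathbb E(\xi\eta):\ |\eta|\leqslant\kappa,\ \ \mathbb E\eta\in\{0,-1,-2,\dots\}\Big\},\qquad \gamma:=\kappa\,\mathbb E|\xi|-\vartheta\geqslant0,\tag{1.1}$$
where $\eta$ runs over the measurable functions of $\xi$. The trivial bound for $\sum_{n\leqslant x}\nu(n)f(n)$ is of order
$$T(x):=\frac x{\log x}\prod_{p\leqslant x}\Big(1+\frac{\kappa|f(p)|}p\Big).$$

**Theorem 1.1.** *Let $\kappa\geqslant1$, $\varepsilon>0$, and let $f$ have law $\xi$. There is a constant $B$ such that, uniformly for $e^{(\log_2x)^2}\leqslant y\leqslant\sqrt x$ and $\nu\in\mathcal N_\kappa(x,y;B)$,*
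$$\sum_{n\leqslant x}\nu(n)f(n)\ll\frac{T(x)}{u^{\gamma-\varepsilon}}.\tag{1.2}$$

A version which needs no limit law is given in (2.13) below.

The exponent $\gamma$ is sharp, and multiplicative functions attain it. Call $f$ *regular* if it takes finitely many values $v$ at primes and if, for each $v$, some constant $\delta_v$ and every $D>0$,
$$\sum_{p\leqslant t,\ f(p)=v}\log p=\delta_vt+O_D\big(t/(\log t)^D\big).$$
This holds when $f(p)$ depends only on a residue class or a Frobenius class.

**Theorem 1.2.** *Let $f$ be regular and assume $\vartheta>0$, as is the case whenever $\xi$ is not constant. Fix $B>0$ and $0<\beta<1$, and put $y:=e^{(\log x)^\beta}$. For all large $x$, there is a multiplicative function $\nu\in\mathcal N_\kappa(x,y;B)$ such that*
$$\Big|\sum_{n\leqslant x}\nu(n)f(n)\Big|\asymp\frac{T(x)}{\{u(\log_2x)^2\}^{\gamma}}.$$

Our method also applies in the usual setting of the linear sieve. Let $g$ be multiplicative, with
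$$0\leqslant g(p)\leqslant1,\qquad g(p)=1/p+O(1/p^2),\qquad g(p^j)=g(p)/p^{j-1}.$$
Suppose that $0\leqslant a_n\leqslant\{\tau(n)\log 3n\}^C$. We say that $(a_n)$ *has level* $\theta$ if, for every $D>0$,
$$\sum_{d\leqslant x^\theta}\max_{t\leqslant x}\Big|\sum_{n\leqslant t,\ d\mid n}a_n-g(d)t\Big|\ll_D\frac x{(\log x)^D}.\tag{1.3}$$
The expected behaviour of such a sequence is that of its local model
$$a_n^*:=\prod_{p\mid n}pg(p)\prod_{p\nmid n}\frac{1-g(p)}{1-1/p}.$$

**Theorem 1.3.** *Let $(a_n)$ have level $\theta\in[\frac78,1)$. Let $f$ be completely multiplicative, with $|f|\leqslant1$ and law $\xi$, and define $\gamma$ and $T(x)$ with $\kappa=1$. Then*
$$\limsup_{x\to\infty}\frac1{T(x)}\Big|\sum_{n\leqslant x}(a_n-a_n^*)f(n)\Big|\ll(1-\theta)^{\gamma-\varepsilon}.$$
*The implied constant depends only on $f$, $g$, $C$ and $\varepsilon>0$.*

**Corollary 1.4.** *Let $(a_n)$ have level $\theta$ for every $\theta<1$, and let $\mathcal P$ have natural density $\delta\notin\{0,\frac12,1\}$ among the primes. For all integers $q\geqslant1$ and $\ell$,*
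$$\sum_{\substack{n\leqslant x\\ \Omega_{\mathcal P}(n)\equiv \ell\ (\mathrm{mod}\ q)}}a_n\sim\frac xq\qquad(x\to\infty).$$
*For $q=2$, there are counterexamples both at $\delta=\frac12$ and at $\delta=1$.*

Thus the parity obstruction disappears as soon as a small positive proportion of the primes is left out of the count.

*Remarks.* (i) When $f*\mu$ is smaller than $f$ on average, some saving follows directly from $f=\mathbf 1*(f*\mu)$. This covers sifting by a set of primes of density below $\frac12$, a classical case (see [7; ch. 11]), and the case $q=2$, $\delta<\frac12$ of the corollary. It gives nothing for $\frac12<\delta<1$.

(ii) For *multiplicative* $\nu$, small partial sums force the prime values to average to a non-positive integer, up to twists $p^{it}$. This is due to Koukoulopoulos [9] and to Koukoulopoulos and Soundararajan [11]; see also [10]. We borrow the use of sifted Dirichlet series from these works. The idea of arguing in a normed convolution algebra comes from Tao's proof [13] of the prime number theorem. The new tool is the partition of unity in Lemma 2.2, which removes the need for $\nu$ to be multiplicative.

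(iii) Optimality is proved in the range of Theorem 1.2. We do not claim it at a fixed level $\theta$.

## 2. Proof of Theorem 1.1

Fix $A\geqslant\kappa\geqslant1$ and $0<\varepsilon<1$, and put
$$K:=\lfloor\kappa\rfloor,\qquad\sigma:=K+1-\kappa\in(0,1].$$
Let $\varrho$ be a multiplicative function such that
$$1\leqslant\varrho\leqslant\tau^A,\qquad\varrho(mn)\leqslant\varrho(m)\varrho(n),\qquad\varrho(p)\leqslant\kappa+A/p.\tag{2.1}$$
One admissible choice is $\varrho=\tau_\kappa$. Let $x$ be large and $2\leqslant y\leqslant\sqrt x$. Until the end of Lemma 2.4, implied constants and the exponent $B$ depend only on $A,\kappa,\varepsilon$. The value of $B$ may change from one occurrence to the next.

We work in the finite-dimensional commutative algebra of functions on the integers of $[1,x]$, under Dirichlet convolution. Products, inverses and exponentials of functions are taken in this algebra, and $[n]$ denotes the indicator of $n$. The norm
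$$\|h\|:=\sum_{n\leqslant x}\frac{|h(n)|\varrho(n)}n$$
is submultiplicative by (2.1), so $\|\exp h\|\leqslant e^{\|h\|}$.

Call $h$ *tame* if $|h(n)|\leqslant\{\tau(n)\log x\}^B$. Sums and products of boundedly many tame functions are tame. So is $\exp h$ when $h$ is supported on prime powers and $h(p^j)\ll1/j$.

Call $h$ *null* if
$$h(n)=\sum_{dm=n,\ m>y}c(d,m),\tag{2.2}$$
where, for each $d$, the supremum norm and the total variation of $m\mapsto c(d,m)$ on $(y,x/d]$ are at most $\{\tau(d)\log x\}^B$. A null function is tame, and its product with a tame function is null.

For tame $h$, we write
$$h\prec U\quad\text{if}\quad h=h_1+h_2,\quad\text{with }h_2\text{ null and }\|h_1\|\ll U(\log u)^B.$$
Such estimates may be added and multiplied a bounded number of times. They may also be averaged over a parameter in which they are uniform, since for given constants they define a compact convex set.

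For $w>0$, define $Z(w)$ by
$$Z(w)(n):=\mathbf 1_{P^-(n)>y}\,n^{-w/\log y}.$$
It is the exponential of
$$\log Z(w):=\sum_{p>y}\sum_{j\geqslant1}\frac{p^{-jw/\log y}}j[p^j].$$
The first step is to show that, up to null functions, $Z(w)$ is close to a polynomial in $w$. In the next two lemmas, $u$ is assumed sufficiently large.

**Lemma 2.1.** *There are tame functions $Z_0,\dots,Z_K$ such that, for $1/u\leqslant w\leqslant K+1$,*
$$Z(w)-\sum_{0\leqslant k\leqslant K}w^kZ_k\prec w^{K+1},\qquad wZ'(w)-\sum_{0\leqslant k\leqslant K}kw^kZ_k\prec w^{K+1}.$$

*Proof.* Put $s:=(\log u)^2$ and $Y:=y^{s+1}$. Define a multiplicative function $\mathfrak g$ on squarefree integers by $\{1-\mathfrak g(p)\}^{-1}:=\sum_{j\geqslant0}\varrho(p^j)/p^j$. By (2.1), it is a sieve density of dimension $\kappa$.

The fundamental lemma [7; lemma 6.8] provides weights $|\lambda_d|\leqslant1$, supported on squarefree $d\leqslant y^s$ with $P^+(d)\leqslant y$, such that
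$$\Theta(n):=\sum_{d\mid n}\lambda_d\geqslant\mathbf 1_{P^-(n)>y},\qquad\sum_d\lambda_d\mathfrak g(d)\leqslant\{1+O(e^{-s})\}\prod_{p\leqslant y}\{1-\mathfrak g(p)\}.$$
Extending the sum defining the norm to all $n$ with $P^+(n)\leqslant x$, we obtain
$$\big\|\Theta-\mathbf 1_{P^->y}\big\|\leqslant\prod_{p\leqslant x}\frac1{1-\mathfrak g(p)}\Big\{\sum_d\lambda_d\mathfrak g(d)-\prod_{p\leqslant y}(1-\mathfrak g(p))\Big\}\ll e^{-s}u^\kappa\ll u^{-K-1}.$$

Let $\varphi(t)$ be $e^{-t}$ or $-te^{-t}$. Both are bounded and of bounded variation on $[0,\infty)$. The function
$$n\mapsto\Theta(n)\mathbf 1_{n>Y}\,\varphi(w\log n/\log y)$$
is null, because $d\leqslant y^s$ and $dm>Y$ imply $m>y$. Hence the parts of $Z(w)$ and $wZ'(w)$ supported on $n>Y$ are $\prec u^{-K-1}\leqslant w^{K+1}$.

For $n\leqslant Y$, expand $\varphi$ to order $K$ and take
$$Z_k(n):=\frac1{k!}\Big(\frac{-\log n}{\log y}\Big)^k\mathbf 1_{n\leqslant Y,\ P^-(n)>y}.$$
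The remainder has norm $\ll(ws)^{K+1}\prod_{y<p\leqslant Y}\{1-\mathfrak g(p)\}^{-1}\ll w^{K+1}s^{K+1+\kappa}$. $\square$

Now set
$$e_k(w):=w^kZ_kZ(w)^{-1}\qquad(0\leqslant k\leqslant K).$$
Informally, $e_k(w)$ selects the part of $\nu$ which has mean value $-k$ at primes near $y^{1/w}$.

**Lemma 2.2.** *For $1/u\leqslant v\leqslant w\leqslant1$, we have*
$$1-\sum_ke_k(w)\prec w^\sigma,\qquad wZ'(w)Z(w)^{-1}-\sum_kke_k(w)\prec w^\sigma,\tag{2.3}$$
$$e_k(w)\prec1,\qquad e_k(w)e_l(v)\prec v/w\quad(k<l).\tag{2.4}$$

*Proof.* By Mertens' estimates,
$$\|Z(w)^{-1}\|\ll\exp\Big\{\kappa\sum_{p>y}p^{-1-w/\log y}\Big\}\ll w^{-\kappa}.$$
Multiplying the estimates of Lemma 2.1 by $Z(w)^{-1}$ gives (2.3).

For $1\leqslant j\leqslant K+1$, we have
$$\|\log Z(jw)-\log Z(w)\|\ll1+\frac w{\log y}\sum_p\frac{\log p}{p^{1+w/\log y}}\ll1.$$
Thus $\|Z(jw)Z(w)^{-1}\|\ll1$, and Lemma 2.1 applied at $jw$ yields
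$$\sum_{0\leqslant k\leqslant K}j^ke_k(w)\prec1\qquad(1\leqslant j\leqslant K+1).$$
Inverting this Vandermonde system, we get $e_k(w)\prec1$. The last assertion follows from the identity
$$e_k(w)e_l(v)=(v/w)^{l-k}e_l(w)e_k(v).\qquad\square$$

We can now estimate an Euler product up to null functions. Let $|f(p)|\leqslant A$, and let $c_0,\dots,c_K$ be complex numbers of modulus at most $A$. Define
$$E:=\exp\sum_{y<p\leqslant x}f(p)[p],\qquad\mathfrak M:=\max_{k(\cdot)}\ \exp\sum_{y<p\leqslant x}\frac{\kappa|f(p)-c_{k(p)}|-k(p)\Re c_{k(p)}}p,\tag{2.5}$$
where the maximum is over the non-increasing maps $p\mapsto k(p)\in\{0,\dots,K\}$. The choice $k(p)=0$ shows that $\mathfrak M\geqslant1$.

**Lemma 2.3.** *We have $E\prec u^\varepsilon\mathfrak M$.*

*Proof.* Trivially $\|E\|\ll u^{\kappa A}$, so we may assume that $u$ is large. Put
$$J:=\lceil6\kappa A(K+1)/\varepsilon\rceil,\qquad N:=\lceil2\kappa AJ/\sigma\rceil,\qquad\Delta:=u^{1/J},$$
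so that
$$\Delta^{-\sigma N}\leqslant u^{-2\kappa A}.\tag{2.6}$$
Let $w_j:=\Delta^{-j}$ for $0\leqslant j\leqslant J$. The intervals $I_j:=(y^{1/w_j},y^{1/w_{j+1}}]$, $0\leqslant j<J$, partition $(y,x]$. Write
$$F_j:=\sum_{p\in I_j}f(p)[p],\qquad M_j(k):=\exp\sum_{p\in I_j}\frac{\kappa|f(p)-c_k|-k\Re c_k}p,$$
$$Q_j:=\log Z(w_{j+1})-\log Z(w_j)=-\int_{w_{j+1}}^{w_j}Z'(w)Z(w)^{-1}\,dw.$$
Since $\sum_p|p^{-1/\log z}-\mathbf 1_{p\leqslant z}|/p\ll1$ for $z\geqslant2$, we have
$$\Big\|Q_j-\sum_{p\in I_j}[p]\Big\|\ll1,\qquad\|Q_j\|\leqslant\kappa\log\Delta+O(1).\tag{2.7}$$

We first treat a single interval $I_j$ with $2\leqslant j\leqslant J-2$. Put $\pi_{j,k}:=e_k(w_{j-1})e_k(w_{j+2})$. We claim that
$$\pi_{j,k}^N\exp F_j\prec M_j(k).\tag{2.8}$$

Let $w_{j+1}\leqslant w\leqslant w_j$. By (2.4), we have $e_k(w_{j-1})e_l(w)\prec1/\Delta$ if $l>k$, and $e_l(w)e_k(w_{j+2})\prec1/\Delta$ if $l<k$. By (2.3), the function $wZ'(w)Z(w)^{-1}-k$ differs from $\sum_l(l-k)e_l(w)$ by a term $\prec w^\sigma$. Therefore
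$$\pi_{j,k}\big\{wZ'(w)Z(w)^{-1}-k\big\}\prec\Delta^{-\sigma}.$$
Integrating against $dw/w$, we find that $V:=Q_j+k\log\Delta$ satisfies $\pi_{j,k}V\prec\Delta^{-\sigma}$.

Taylor's formula gives
$$\pi_{j,k}^Ne^{c_kV}=\sum_{0\leqslant i<N}\frac{\pi_{j,k}^{N-i}(c_k\pi_{j,k}V)^i}{i!}+(c_k\pi_{j,k}V)^N\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}e^{tc_kV}\,dt.$$
By (2.7), $\|e^{tc_kV}\|\ll\Delta^{2\kappa A}$. In view of (2.6), the right-hand side is $\prec1$. Thus
$$\pi_{j,k}^N\exp(c_kQ_j)\prec\Delta^{-k\Re c_k}.$$
On the other hand, (2.7) implies
$$\|\exp(F_j-c_kQ_j)\|\ll\exp\sum_{p\in I_j}\frac{\kappa|f(p)-c_k|}p.$$
Since $\sum_{p\in I_j}1/p=\log\Delta+O(1)$, the product of these two estimates is (2.8).

For all $j$ and $k$, we also have the trivial bound
$$\|\exp F_j\|\ll\Delta^{\kappa A}\ll\Delta^{2\kappa A}M_j(k).\tag{2.9}$$

We now combine the intervals. Put
$$S:=\prod_{1\leqslant j\leqslant J}\Big\{\sum_ke_k(w_j)\Big\}^{2N(K+1)},\qquad W:=1-S.$$
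By (2.3), $W\prec\Delta^{-\sigma}$. We have
$$E=(1+W+\dots+W^{N-1})SE+W^NE,$$
and $W^NE\prec1$ by (2.6). It therefore suffices to bound $SE$.

Expand $S$ as a sum of boundedly many monomials in the $e_k(w_j)$. Each monomial is the product of a factor $\prec1$ and of
$$X:=\prod_{1\leqslant j\leqslant J}e_{k_j}(w_j)^{2N}$$
for some sequence $k_1,\dots,k_J$. If $k_j<k_{j+1}$ for some $j$, then (2.4) and (2.6) give $XE\prec\Delta^{-2N}u^{\kappa A}\leqslant1$.

Otherwise the sequence is non-increasing, and we set $k_0:=k_1$. Call $j$ *good* if $2\leqslant j\leqslant J-2$ and $k_{j-1}=k_{j+2}$. The sequence has at most $K$ descents, so at most $3K+3$ indices $j\in[0,J-1]$ are not good.

Each $e_{k_i}(w_i)$ occurs in $\pi_{j,k_j}$ for at most two good $j$. Hence $X$ is the product of $\prod_{j\text{ good}}\pi_{j,k_j}^N$ and of a factor $\prec1$. Applying (2.8) to the good indices and (2.9) to the others, we obtain
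$$XE\prec\Delta^{6\kappa A(K+1)}\prod_{0\leqslant j<J}M_j(k_j)\leqslant u^\varepsilon\mathfrak M.\qquad\square$$

The next lemma converts this into a bound for a sum. We denote by $n_y$ the largest divisor of $n$ free of prime factors exceeding $y$.

**Lemma 2.4.** *Let $e^{(\log_2x)^2}\leqslant y\leqslant\sqrt x$. Let $f$ be multiplicative with $|f|\leqslant\tau_A$, and let $|\nu(n)|\leqslant\{\tau(n)\log x\}^A$. Suppose that $r(d)\geqslant r_\nu(d)$ and*
$$\sum_{y<p\leqslant x/d}|\nu(dp)|\log p\leqslant\frac{Ax\varrho(d)}d+r(d)\qquad(d\leqslant x/y).\tag{2.10}$$
*Then*
$$\sum_{\substack{n\leqslant x\\ n_y\leqslant\sqrt x}}\nu(n)f(n)\ll\frac{xu^{2\varepsilon}\mathfrak M}{\log x}\prod_{p\leqslant y}\Big(1+\frac{\kappa|f(p)|}p\Big)+(\log x)^B\sum_{d\leqslant x/y}\tau(d)^Br(d).\tag{2.11}$$

*Proof.* The integers $n\leqslant x^{3/4}$, and those divisible by $p^2$ for some $p>y$, contribute in absolute value
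$$\ll(x^{3/4}+x/y)(\log x)^B\ll x/\log x.$$
We may thus assume that $\nu$ is supported on $(x^{3/4},x]$, which does not increase $r_\nu$, and that $f(p^j)=f(p)^j/j!$ for $p>y$.

Write $n=ab$ with $a=n_y$. Then $f(b)=E(b)$ and
$$E(b)\log b=\sum_{pm=b,\ p>y}f(p)E(m)\log p.$$
The sum to be estimated is therefore $\mathcal L(E)$, where
$$\mathcal L(h):=\sum_{\substack{a\leqslant\sqrt x\\P^+(a)\leqslant y}}\sum_{p>y}\sum_{m\geqslant1}f(a)f(p)h(m)\frac{\log p}{\log(pm)}\nu(apm).$$
In every non-zero term, $pm>x^{1/4}$.

By Lemma 2.3, $E=h_1+h_2$, where $h_1$ is tame, $\|h_1\|\ll u^{2\varepsilon}\mathfrak M$, and $h_2$ is null. From (2.10),
$$\mathcal L(h_1)\ll\frac1{\log x}\sum_{\substack{am\leqslant x/y\\P^+(a)\leqslant y}}|f(a)h_1(m)|\Big\{\frac{x\varrho(a)\varrho(m)}{am}+r(am)\Big\},$$
and this is bounded by the right-hand side of (2.11).

Inserting the representation (2.2) of $h_2$, we get
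$$\mathcal L(h_2)=\sum_{a,p,d}f(a)f(p)\log p\sum_{y<m\leqslant x/(apd)}\frac{c(d,m)}{\log(pdm)}\nu(apdm).$$
The inner sum is empty unless $apd\leqslant x/y$. By partial summation, it is $\ll\{\tau(d)\log x\}^Br(apd)$. Grouping terms according to the value of $apd$, we obtain the last term of (2.11). $\square$

We now complete the proof of Theorem 1.1. Take $\varrho=\tau_\kappa$ and $r=r_\nu$. For $A$ large enough, (2.10) follows from Chebyshev's bound. We have trivially $r_\nu(d)\ll\tau_\kappa(d)x(\log x)^\kappa/d$. By the Cauchy–Schwarz inequality, the last term of (2.11) is thus $\ll x/\log x$, provided that the exponent defining the class $\mathcal N_\kappa$ is large enough.

By the standard bound for non-negative multiplicative functions [14; th. III.3.5], the terms omitted from (2.11) contribute at most
$$e^{-u/2}\sum_{n\leqslant x}\tau_\kappa(n)|f(n)|n_y^{1/\log y}\ll e^{-u/2}T(x).\tag{2.12}$$
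Since $e^{-u/2}u^{\kappa A}\ll1\leqslant\mathfrak M$, we conclude that
$$\sum_{n\leqslant x}\nu(n)f(n)\ll\frac{xu^{2\varepsilon}\mathfrak M}{\log x}\prod_{p\leqslant y}\Big(1+\frac{\kappa|f(p)|}p\Big).\tag{2.13}$$
This holds uniformly for all multiplicative $f$ with $|f|\leqslant\tau_A$.

It remains to choose the $c_k$. The set $\{|\eta|\leqslant\kappa\}$ is convex and weak-star compact, so the minimax theorem gives, for $0\leqslant k\leqslant K$,
$$\begin{aligned}\inf_{c\in\mathbb C}\big\{\kappa\,\mathbb E|\xi-c|-k\Re c\big\}&=\inf_{c\in\mathbb C}\ \max_{|\eta|\leqslant\kappa}\Re\big\{\mathbb E(\xi\eta)-c(\mathbb E\eta+k)\big\}\\&=\max_{|\eta|\leqslant\kappa,\ \mathbb E\eta=-k}\Re\,\mathbb E(\xi\eta).\end{aligned}\tag{2.14}$$
Select $c_k$ with $\kappa\,\mathbb E|\xi-c_k|-k\Re c_k\leqslant\vartheta+\varepsilon$, and enlarge $A$ so that all $|c_k|\leqslant A$.

For every continuous $\varphi$, partial summation yields
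$$\sum_{v<p\leqslant w}\frac{\varphi(f(p))}p=\{\mathbb E\varphi(\xi)+o(1)\}\log\frac{\log w}{\log v}+o(1)\qquad(w\geqslant v\to\infty).$$
Each map $k(\cdot)$ in (2.5) is constant on each of at most $K+1$ intervals. Hence
$$\mathfrak M\ll u^{\vartheta+2\varepsilon},\qquad\prod_{y<p\leqslant x}\Big(1+\frac{\kappa|f(p)|}p\Big)\gg u^{\kappa\mathbb E|\xi|-\varepsilon}.$$
Inserting these bounds into (2.13) gives (1.2), with $5\varepsilon$ in place of $\varepsilon$. $\square$

## 3. Proof of Theorem 1.2

By (2.14) with $k=0$, we have $\vartheta\geqslant\kappa\inf_c\mathbb E|\xi-c|$. This is positive when $\xi$ is not constant.

We use the following form of the Selberg–Delange method [8; th. 1]. Let $h$ be multiplicative, with $|h|\leqslant\tau_C$ for some $C$. Assume that $\sum_{p\leqslant t}h(p)\log p=\alpha t+O_D(t/(\log t)^D)$ for all $D$. Then, for every $D$ and a suitable $J$,
$$\sum_{n\leqslant t}h(n)=t\,\Pi(\log t)+O\Big(\frac t{(\log t)^D}\Big),\qquad\Pi(v):=\sum_{0\leqslant j\leqslant J}\frac{b_jv^{\alpha-j-1}}{\Gamma(\alpha-j)}.\tag{3.1}$$
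The $b_j$ are constants, and $b_0=\prod_p(1-1/p)^\alpha\sum_{j\geqslant0}h(p^j)/p^j$. In particular, $\Pi=0$ when $\alpha\in\{0,-1,-2,\dots\}$.

Let $\eta$ attain the maximum in (1.1). We view it as a function on the values of $f$ at primes. Let $p_0$ be a large constant, and put $z:=y^{1/(\log_2x)^2}$.

We define multiplicative functions $\nu_0$ and $\nu$, both supported on squarefree integers $n$ with $P^-(n)>p_0$. For $p>p_0$, put $\nu_0(p):=\eta(f(p))$. For $p>z$, put $\nu(p):=\nu_0(p)$. For $p_0<p\leqslant z$, choose $\nu(p)$ of modulus $\kappa$ with $\nu(p)f(p)=\kappa|f(p)|$. Then $|\nu|\leqslant\tau_\kappa$. Below, exponents written $O(1)$ depend only on $A$ and $\kappa$.

We first check that $\nu\in\mathcal N_\kappa(x,y;B)$. Since $\mathbb E\eta$ is a non-positive integer, (3.1) gives
$$\sum_{n\leqslant t}\nu_0(n)\ll_D\frac t{(\log2t)^D}\qquad(t\geqslant1).$$
For $d\leqslant x/y$, we have $\nu(dm)=\nu(d)(\nu_0*\varphi_d)(m)$, where
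$$\sum_{a\geqslant1}\frac{\varphi_d(a)}{a^s}=\prod_{\substack{p>p_0\\p\leqslant z\text{ or }p\mid d}}\frac{1+\mathbf 1_{p\nmid d}\,\nu(p)p^{-s}}{1+\nu_0(p)p^{-s}}.$$
Here $|\varphi_d(p^j)|\leqslant2\kappa^j$ and $\sum_{p\mid d,\ p>z}p^{-1/2}\ll1$. Therefore
$$\sum_{a\geqslant1}\frac{|\varphi_d(a)|}{a^{1-1/\log z}}\ll(\log x)^{O(1)}.\tag{3.2}$$
For $t\geqslant\sqrt y$, splitting the convolution at $a=\sqrt t$ yields
$$\sum_{m\leqslant t}\nu(dm)\ll\tau_\kappa(d)\,t\,(\log x)^{O(1)}\big\{(\log y)^{-D}+e^{-(\log_2x)^2/4}\big\}.$$
For $t<\sqrt y$, the sum is trivially $\ll\tau_\kappa(d)x(\log x)^\kappa/(d\sqrt y)$. Thus $r_\nu(d)\ll_D\tau_\kappa(d)x/\{d(\log x)^D\}$ for every $D$, which suffices.

Next we evaluate the correlation. Put $h(n):=\nu_0(n)f(n)$. Then (3.1) applies with $\alpha=\mathbb E(\xi\eta)$. Since $\Re\alpha=\vartheta>0$ and $b_0\neq0$, we have
$$|\Pi(v)|\asymp v^{\vartheta-1},\qquad\Pi^{(i)}(v)\ll_iv^{\vartheta-1-i}\qquad(v\to\infty).$$
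Moreover $\nu(n)f(n)=(h*\varphi)(n)$, where
$$G(s):=\sum_{a\geqslant1}\frac{\varphi(a)}{a^s}=\prod_{p_0<p\leqslant z}\frac{1+\kappa|f(p)|p^{-s}}{1+h(p)p^{-s}}.$$
By regularity, $|G(s)|\asymp(\log z)^\gamma$ for $|s-1|\leqslant1/\log z$. Cauchy's formula then gives $G^{(i)}(1)\ll_i(\log z)^{\gamma+i}$.

The function $\varphi$ also satisfies (3.2). The terms $a>y$ may therefore be neglected, with a saving of any power of $\log x$, both in the convolution and in the series for $G^{(i)}(1)$. We obtain
$$\begin{aligned}\sum_{n\leqslant x}\nu(n)f(n)&=x\sum_{a\leqslant y}\frac{\varphi(a)}a\Pi(\log x-\log a)+O\Big(\frac x{(\log x)^2}\Big)\\&=x\sum_{0\leqslant i<I}\frac{G^{(i)}(1)\Pi^{(i)}(\log x)}{i!}+O\Big(\frac{x(\log x)^{O(1)}}{u^I}+\frac x{(\log x)^2}\Big).\end{aligned}$$
As $u=(\log x)^{1-\beta}$, the error is $\ll x/(\log x)^2$ for a large fixed $I$. The term $i=0$ dominates the others, and its modulus is
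$$\asymp x(\log x)^{\vartheta-1}(\log z)^\gamma\asymp T(x)\Big(\frac{\log z}{\log x}\Big)^\gamma.$$
This is the required estimate. $\square$

## 4. Proof of Theorem 1.3

We first check that the model satisfies (1.3). Put $\alpha_p:=pg(p)$ and $\beta_p:=\{1-g(p)\}/(1-1/p)$. Then $a^*=\mathbf 1*\psi$, with
$$\psi(m):=\mu(m)^2\prod_{p\mid m}(\alpha_p-\beta_p)\prod_{p\nmid m}\beta_p\ll\frac{\tau(m)^{O(1)}}m.\tag{4.1}$$
Since $\beta_p+(\alpha_p-\beta_p)/p=1$, we have $\sum_m\psi(m)/\operatorname{lcm}(d,m)=g(d)$. It follows that
$$\sum_{n\leqslant t,\ d\mid n}a_n^*=g(d)t+O\big((\log x)^{O(1)}\big)\qquad(t\leqslant x).$$

Let $R(d)$ be the sum of the maxima in (1.3) for $(a_n)$ and for $(a_n^*)$. Trivially $R(d)\ll(x/d)\{\tau(d)\log x\}^{O(1)}$. By the Cauchy–Schwarz inequality,
$$\sum_{d\leqslant x^\theta}\tau(d)^DR(d)\ll_D\frac x{(\log x)^D}\qquad\text{for every }D>0.\tag{4.2}$$

Put $y:=x^{2(1-\theta)}$, so that $y\leqslant x^{1/4}$, $x^\theta=x/\sqrt y$ and $u=1/(2-2\theta)$. Set
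$$\nu(n):=a_n-a_n^*,\qquad b(n):=a_n+a_n^*,\qquad\varrho(d):=\prod_{p\mid d}(1+C_1/p),$$
where $C_1$ is so large that $dg(d)\leqslant\varrho(d)$. Then (2.1) holds with $\kappa=1$ and a suitable $A$.

For squarefree $l$ and $t\leqslant x/d$, we have
$$\sum_{m\leqslant t,\ l\mid m}b(dm)=2t\,dg(d)\prod_{p\mid(l,d)}\frac1p\prod_{p\mid l,\ p\nmid d}g(p)+O(R(dl)).$$
The upper bound sieve, applied to the primes exceeding a large constant, hence gives
$$\sum_{m\leqslant t,\ P^-(m)\geqslant v}b(dm)\ll\frac{t\varrho(d)}{\log v}+\sum_{l\leqslant v}R(dl)\qquad(v\geqslant2).\tag{4.3}$$
Apply this with $v=\sqrt t$ to the primes in $(t/2,t]$, for each $t=x/(2^id)>y$. We get
$$\sum_{y<p\leqslant x/d}|\nu(dp)|\log p\ll\frac{x\varrho(d)}d+(\log x)^2\sum_{l\leqslant\sqrt{x/d}}R(dl).$$

Thus Lemma 2.4 applies, with $r(d)$ a constant multiple of the last term. For $d\leqslant x/y$ we have $dl\leqslant x^\theta$, so (4.2) shows that the last term of (2.11) is $o(T(x))$. Choosing the $c_k$ as at the end of Section 2, we obtain
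$$\sum_{n\leqslant x,\ n_y\leqslant\sqrt x}\nu(n)f(n)\ll\{u^{-\gamma+\varepsilon}+o(1)\}T(x).$$

Suppose now that $n_y>\sqrt x$. Multiply the prime factors of $n$ in increasing order, with multiplicity, until the product $d$ first exceeds $x^{1/4}$. Then $n=dm$, where
$$P^+(d)\leqslant y,\qquad d\leqslant x^{1/4}y,\qquad P^-(m)\geqslant P^+(d),\qquad|f(n)|\leqslant|f(d)|.$$
Use (4.3) with $v=P^+(d)$. The moduli involved do not exceed $x^{3/4}$. By (4.2), these $n$ contribute
$$\ll x\sum_{d>x^{1/4},\ P^+(d)\leqslant y}\frac{|f(d)|\varrho(d)}{d\log P^+(d)}+o(T(x)).$$

The integers $d$ with $P^+(d)\leqslant100$ contribute $O(x^{-1/5})$ to the last sum. Split the others into ranges $\sqrt w<P^+(d)\leqslant w$, with $w=y^{1/2^i}\geqslant100$. By Rankin's method with exponent $1/\log w$, such a range contributes
$$\ll\frac{2^ie^{-2^iu/4}}{\log y}\prod_{p\leqslant y}\Big(1+\frac{|f(p)|}p\Big).$$
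Altogether, the integers with $n_y>\sqrt x$ contribute $\ll\{ue^{-u/4}+o(1)\}T(x)$, which is acceptable. $\square$

## 5. Special cases

We compute the exponent (1.1) in several cases and deduce Corollary 1.4.

**Proposition 5.1.** *If $|\xi|=1$ almost surely, then $\gamma=0$ if and only if $\kappa\,\mathbb E\xi$ is a non-positive integer. If $f(n)=(-1)^{\Omega_{\mathcal P}(n)}$ and $\mathcal P$ has density $\delta$, then*
$$\gamma=\min_{k\in\mathbb Z,\ 0\leqslant k\leqslant\kappa}|\kappa(2\delta-1)-k|.$$
*In particular, $\gamma=\min(|2\delta-1|,\,2-2\delta)$ when $\kappa=1$.*

*Proof.* For $|\eta|\leqslant\kappa$, the equality $\Re\,\mathbb E(\xi\eta)=\kappa$ holds exactly when $\eta=\kappa\bar\xi$ almost surely. This gives the first assertion.

For the second, we have $\xi=\pm1$ and $\mathbb E\xi=1-2\delta$, and we may take $\eta$ real. If $\mathbb E\eta=-k$, then
$$\kappa-\mathbb E(\xi\eta)=\mathbb E|\kappa\xi-\eta|\geqslant|\kappa(1-2\delta)+k|.$$
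Equality holds for a suitable convex combination of $\kappa\xi$ and one of the constants $\pm\kappa$. $\square$

*Proof of Corollary 1.4.* Let $z\neq1$ be a $q$th root of unity, and put $f(n):=z^{\Omega_{\mathcal P}(n)}$. The hypothesis on $\delta$ ensures that $\mathbb E\xi=1-\delta+\delta z\notin\{0,-1\}$. By Proposition 5.1, $\gamma>0$. Since $T(x)\asymp x$, letting $\theta\to1$ in Theorem 1.3 gives
$$\sum_{n\leqslant x}a_nf(n)=\sum_{n\leqslant x}a_n^*f(n)+o(x)=\sum_{m\leqslant x}\psi(m)f(m)\sum_{n\leqslant x/m}f(n)+o(x).$$
The values of $f$ are $q$th roots of unity and $\sum_p\{1-\Re f(p)\}/p$ diverges. Thus $f$ has mean value zero, by Halász's theorem [14; ch. III.4]. In view of (4.1), the right-hand side is $o(x)$. As $\sum_{n\leqslant x}a_n\sim x$, orthogonality yields the stated formula.

For the counterexamples, let $\mathcal P$ be the set of primes $p\equiv3\pmod4$ or the set of all primes. Put $a_n:=1+(-1)^{\Omega_{\mathcal P}(n)}$. By (3.1), with $\alpha=0$ or $\alpha=-1$, this sequence has every level $\theta<1$, with $g(d)=1/d$. It vanishes whenever $\Omega_{\mathcal P}(n)$ is odd. $\square$

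Next consider non-negative functions.

**Proposition 5.2.** *Let $\kappa=1$ and $\xi\geqslant0$, and let $M$ be a median of $\xi$. Then $\gamma=\mathbb E\xi-\mathbb E|\xi-M|$. This is positive if and only if $\xi$ vanishes with probability less than $\frac12$.*

*Proof.* For $k=0$, the quantity (2.14) equals $\mathbb E|\xi-M|$. For $k=1$, it equals $-\mathbb E\xi\leqslant0$. Hence $\vartheta=\mathbb E|\xi-M|$, and $\gamma=0$ exactly when $0$ is a median. $\square$

Finally, take the function $f(n)=\mu(n)z^{\omega(n)}$ on which the proof in [15] rests. Here $\xi=-z$, and (1.1) gives
$$\gamma=\kappa|z|-\lfloor\kappa\rfloor\max(\Re z,0).$$
For $z\neq0$, this vanishes only when $z$ is a positive real number and $\kappa$ is an integer. Selberg's example is the case $z=\kappa=1$.
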